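\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\wX}{\widetilde X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
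\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The cone conjecture for moduli on Enriques surfaces]
{The cone conjecture for moduli spaces of sheaves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Morrison--Kawamata cone conjecture for the Hilbert schemes
of points on an unnodal Enriques surface, and for the Calabi--Yau moduli
spaces of dimension at least $7$ on a generic Enriques surface.
We also compute their movable cones, and show that they always have a
minimal model which is not obtained by Bridgeland wall-crossing.
\end{abstract}

\maketitle

\section{Introduction}

For a K3 surface, Bayer and Macr\`i \cite{BM1}, \cite{BM2} proved that
every minimal model of a smooth moduli space of sheaves is a moduli
space of Bridgeland stable objects. The cone conjecture of Morrison
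\cite{Mo} and Kawamata \cite{Ka} holds for these spaces by
\cite{Ma}, \cite{MY} and \cite{AV}.

For an Enriques surface $X$, the smooth moduli spaces are of a different
type. Oguiso and Schr\"oer \cite{OS} showed that the Hilbert scheme
$X^{[n]}$, $n\ge2$, is covered by a strict Calabi--Yau manifold, and
Sacc\`a \cite{Sa} obtained Calabi--Yau manifolds of every odd dimension
from sheaves of dimension one. Nuer \cite{Nu} computed the nef cone of
$X^{[n]}$ for unnodal $X$. Beckmann \cite{Be} (for generic $X$) and Nuer
and Yoshioka \cite{NY} proved that wall-crossing preserves the
birational type, and \cite{NY} also classifies the walls and computes
the Picard group. Both papers leave open whether wall-crossing reaches
every minimal model, and \cite{NY} points out a possible counterexample.
The cone conjecture is known for $X$ itself \cite{Na} and for certain
quotients of symplectic manifolds \cite{PS}, \cite{Ga}. These results do
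not cover the moduli spaces above.

Let $\pi:\wX\to X$ be the K3 cover. For a primitive Mukai vector $v$, let
$\ell(v)\in\{1,2\}$ be the divisibility of $\pi^*v$. We write
$M_\sigma(v,L)$ for the moduli space of $\sigma$-semi-stable objects with
Mukai vector $v$ and determinant $L$. We write $\Mov^e$ and $\Nef^e$ for
the cones of effective classes in the closed movable cone and in the nef
cone. Minimal models are projective, $\Q$-factorial and terminal.

\begin{thm}\label{thm:main}
Let $X$ be an unnodal Enriques surface over $\mathbb C$ and $v$ a
primitive Mukai vector. Assume that
\begin{enumerate}
\item[(a)] $v^2\ge3$ is odd, or
\item[(b)] $v^2\ge6$ is even, $\ell(v)=1$ and $\Pic(\wX)=\pi^*\Pic(X)$.
\end{enumerate}
Let $M=M_\sigma(v,L)$, where $\sigma\in\Stab^\dagger(X)$ is generic.
\begin{enumerate}
\item[(1)] The action of $\Bir(M)$ on $\Mov^e(M)$ has a rational
polyhedral fundamental domain.
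\item[(2)] For every minimal model $Y$ of $M$, the action of $\Aut(Y)$ on
$\Nef^e(Y)$ has a rational polyhedral fundamental domain, and every nef
Cartier divisor on $Y$ is semi-ample.
\item[(3)] $M$ has finitely many minimal models up to isomorphism.
\item[(4)] $M$ has a singular minimal model. This model is not
isomorphic to $M_\tau(v,L')$ for any generic $\tau$ and any $L'$.
\end{enumerate}
In particular, these claims hold for $X^{[n]}$ for all $n\ge2$.
\end{thm}

The movable cone itself is given in Theorem \ref{thm:cone}. We do not
treat nodal surfaces, the case $\ell(v)=2$, or the cases $v^2=2,4$.

Let us explain the difference from the K3 case. As there, the
autoequivalences give an arithmetic group, here generated by the
$(-1)$-reflections, and a chamber $\cD$ in the positive cone of $v^\perp$
consists of movable classes. However, $\cD$ is not the whole movable
cone. Suppose that a facet of $\cD$ is defined by a class $s$ with
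$s^2=-1$. Then there are two stable objects $S$ and $S(K_X)$ of class
$s$. They define two different divisors in the same numerical class, so
$s$ is movable although its square is negative. We use these pencils to
construct the minimal models lying beyond $\cD$. We then prove that there
are no others, by showing that each exposed face of the resulting region
lies on the boundary of the movable cone. For $v^2=5$, which includes
$X^{[3]}$, one such face needs a separate argument. It is given in the
Appendix.

\section{Proof of Theorem \ref{thm:main} (1), (2) and (3)}

\subsection{Notation and some tools}

Throughout, $X$ and $v$ are as in Theorem \ref{thm:main}, and $d:=v^2+1$.
Let $\Lambda=v(K(X))$ be the Mukai lattice, with
$\la v(E),v(F)\ra=-\chi(E,F)$. It is odd and unimodular of signature
$(2,10)$. A primitive class $a$ has $\ell(a)=2$ if and only if
$a\equiv(0,0,1)\bmod 2\Lambda$, that is, if and only if
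$\la a,b\ra\equiv b^2\bmod2$ for all $b$. In particular $\ell(v)=1$.
A class $s$ with $s^2=-1$ is called \emph{exceptional}. Its rank is odd.
A point of a rational subspace $W$ is \emph{very general} if it lies in
no smaller rational subspace.

Let $P^+\subset\Lambda_{\mathbb C}$ be the component containing
$e^{i\omega}$, $\omega$ ample, of the set of vectors whose real and
imaginary parts span a positive plane. Let $P_0^+$ be the complement in
$P^+$ of the hyperplanes $s^\perp$, $s$ exceptional. Let $\Sigma$ be the
space of stability conditions on $X$ whose pull-back lies in
$\Stab^\dagger(\wX)$. They are invariant under $\otimes K_X$, and
$\Stab^\dagger(X)$ is a component of $\Sigma$. We write
$Z_\sigma=\la\mho_\sigma,\cdot\ra$.

\begin{prop}[{\cite[Cor.~3.8]{MMS}, \cite[Sect.~3]{NY}}]\label{prop:cover}
The map $\sigma\mapsto\mho_\sigma$ is a covering $\Sigma\to P_0^+$. The
autoequivalences which preserve $\Sigma$ and act trivially on $\Lambda$
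act transitively on its fibers.
\end{prop}

We write $\cM_\sigma(a)$ for the stack of semi-stable objects of class
$a$ and of a fixed phase, and $M^\st_\sigma(a)$ for the moduli space of
stable ones.

\begin{prop}[{\cite{Nu}, \cite{Y1}, \cite{Y2}, \cite{Y3};
see \cite[Sect.~3]{NY}}]\label{prop:moduli}
Let $\sigma\in\Stab^\dagger(X)$ be generic with respect to $a$.
\begin{enumerate}
\item[(1)] If $a$ is primitive, $\ell(a)=1$, and $a^2>0$ or $a^2=-1$, then
$M_\sigma(a,L)$ is projective and non-empty of dimension $a^2+1$ for both
choices of $L$.
\item[(2)] If $a^2>0$, then $\dim\cM_\sigma(a)=a^2$. If $a=mu$ with $u$
primitive and isotropic, then
$\dim\cM_\sigma(a)\le\lfloor m\ell(u)/2\rfloor$.
\item[(3)] If $a^2<0$, then every semi-stable object of class $a$ is of
the form $S^{\oplus p}\oplus S(K_X)^{\oplus q}$, where $S$ is stable of
exceptional class.
\end{enumerate}
\end{prop}

Stability is open, and a stable object $E$ has
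$\dim\Ext^1(E,E)\le v(E)^2+2$. Hence for every
$\tau\in\Stab^\dagger(X)$, a $\tau$-stable object has square at least
$-1$, and
\begin{equation}\label{eq:dim}
\dim M^\st_\tau(a)\le a^2+1+e(a).
\end{equation}
Here $e(a)=1$ if $a$ is isotropic and is not a primitive class with
$\ell(a)=1$, and $e(a)=0$ otherwise.

A stable object $E$ of class $v$ satisfies $E\not\cong E(K_X)$. In case
(a), compare determinants. In case (b), we would have $E=\pi_*F$ and
$\pi^*v=2v(F)$. So $M_\sigma(v,L)$ is smooth of dimension $d$ for generic
$\sigma$. It carries a universal family $\mathcal E$, since $\Lambda$ is
unimodular. For $y\in V:=v^\perp\otimes\R$, define a divisor class by
\[
\theta(y)\cdot C=\la y,v(\mathbf Rp_{X*}(\mathcal E|_{C\times X}))\ra .
\]

\begin{prop}[Nuer--Yoshioka \cite{NY}]\label{prop:NY}
\begin{enumerate}
\item[(1)] For generic $\sigma$, the space $M_\sigma(v,L)$ is irreducible
with torsion canonical class, and $\theta$ identifies $v^\perp\otimes\Q$
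with $\Pic(M_\sigma(v,L))\otimes\Q$. The birational type of $M_\sigma(v)$
is independent of $\sigma$.
\end{enumerate}
Let $\sigma_0$ be a general point of a wall, with generic $\sigma_\pm$ on
its two sides, and let $H$ be the rank two lattice of classes $a$ with
$Z_{\sigma_0}(a)/Z_{\sigma_0}(v)\in\R$.
\begin{enumerate}
\item[(2)] The stack of $\sigma_0$-semi-stable objects whose
Harder--Narasimhan factors for $\sigma_-$ have classes $v_1,\dots,v_k$
has dimension
$\sum_i\dim\cM_{\sigma_-}(v_i)+\sum_{i<j}\la v_i,v_j\ra$.
\item[(3)] Suppose that $H$ contains a primitive isotropic class $u$ with
\begin{equation}\label{eq:u}
\la u,v\ra=1\quad\text{or}\quad\la u,v\ra=\ell(u)=2 .
\end{equation}
Then the wall induces a divisorial contraction of $M_{\sigma_+}(v,L)$.
Thus some prime divisor is covered by curves whose general points are
$S$-equivalent with respect to $\sigma_0$.
\end{enumerate}
\end{prop}

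Part (1) is contained in \cite[Thms.~1.1--1.3, Cor.~1.4]{NY}. Part (2) is
in \cite[Sect.~4]{NY}. Part (3) consists of the Hilbert--Chow,
Li--Gieseker--Uhlenbeck and induced Li--Gieseker--Uhlenbeck cases of the
classification of walls in that paper. By (1), we need not distinguish
numerical and $\Q$-linear equivalence.

\begin{lem}[Positivity]\label{lem:pos}
Suppose that all objects of $M_\sigma(v,L)$ are $\tau$-semi-stable of
phase $1$, and that $\operatorname{Im}Z_\tau=\la x,\cdot\ra$.
\begin{enumerate}
\item[(1)] $\theta(x)$ is nef, and $\theta(x)\cdot C=0$ if and only if
general points of $C$ are $S$-equivalent with respect to $\tau$.
\item[(2)] Let $\varphi$ be a morphism contracting all these curves. Then
the set of objects whose stable factors have classes $a_1,\dots,a_k$ has
image of dimension at most $\sum_i\dim M^\st_\tau(a_i)$ under $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
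(1) is the Positivity Lemma of \cite{BM1}. The set in (2) is covered by
finitely many varieties carrying relative Jordan--H\"older filtrations.
They map to $\prod_iM^\st_\tau(a_i)$, and by (1) every curve in a fiber
is contracted by $\varphi$.
\end{proof}

For an open convex cone $\cK$ whose closure contains no line, let $\cK^+$
be the convex cone generated by the rational points of $\overline\cK$.

\begin{prop}[{Looijenga \cite[Thm.~3.8, Prop.~4.1, Appl.~4.14]{Lo}}]
\label{prop:Lo}
Let $G$ be a group of linear maps preserving $\cK$ and a lattice.
\begin{enumerate}
\item[(1)] For rational polyhedral cones $\Pi,\Pi'\subset\cK^+$, the
collection $\{g\Pi\cap\Pi'\}_{g\in G}$ is finite.
\item[(2)] Suppose that $G\Pi\supset\cK$ for such a cone $\Pi$. Then
$G\Pi=\cK^+$. Moreover, let $\lambda$ be a rational linear form which is
positive on $\overline\cK\setminus\{0\}$ and has trivial stabilizer. Then
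\[
\Pi_\lambda=\{y\in\cK^+\mid\lambda(gy)\ge\lambda(y)\text{ for all }g\in G\}
\]
is a rational polyhedral fundamental domain.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:arith}
There is a subgroup $\Gamma_0\subset O(\Lambda)$ of finite index whose
elements are induced by autoequivalences preserving $\Sigma$.
\end{lem}

\begin{proof}
Let $s$ be exceptional of positive rank. By the existence theorem
\cite[Thm.~1.1]{Y1}, there is a stable sheaf $S$ of class $s$ for a
general polarization. Its rank and first Chern class are coprime, so it
is $\mu$-stable. It is locally free, since otherwise $S^{\vee\vee}$ would
have square less than $-1$. The $(-1)$-reflection associated to $S$ and
$S(K_X)$ (see \cite{Y1}, \cite{NY}) acts by $a\mapsto a+2\la a,s\ra s$.
It lifts to the spherical twist by the $\mu$-stable bundle $\pi^*S$. This
twist preserves $\Stab^\dagger(\wX)$ by \cite{Ha}, so the reflection
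preserves $\Sigma$. These reflections generate an infinite normal
subgroup of $O(\Lambda)$. It has finite index by Margulis' normal
subgroup theorem \cite{Mar}.
\end{proof}

\subsection{A slice of the space of stability conditions}

The space $V$ has signature $(1,10)$. Let $\cC$ be the component of its
positive cone such that $-v+ix\in P^+$ for $x\in\cC$.

\begin{defn}
An \emph{exceptional mirror} is a hyperplane $s^\perp\subset V$, where
$s\in v^\perp$ is exceptional. An \emph{isotropic mirror} is a hyperplane
$u^\perp\cap V$, where $u$ is as in \eqref{eq:u}. We fix a connected
component $\cD$ of the complement of the mirrors in $\cC$. Let $\cS$ be
the set of exceptional classes $s\in v^\perp$ which are positive on $\cD$
and define a facet of $\cD$. For $x\in\overline\cD\cap\cC$, we set
$I(x):=\{s\in\cS\mid\la s,x\ra=0\}$.
\end{defn}

\begin{lem}\label{lem:orth}
If an exceptional mirror meets another mirror in $\cC$, then they are
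orthogonal.
\end{lem}

\begin{proof}
If $a,b\in V$ are orthogonal to a point of $\cC$, then
$\la a,b\ra^2\le a^2b^2$, with equality only if they are proportional.
This settles the case of two exceptional mirrors. The projection of $u$
to $V$ has square $-\la u,v\ra^2/v^2$. This is greater than $-1$, since
$\la u,v\ra=\ell(u)=2$ forces $v^2$ to be even. Hence $\la s,u\ra=0$.
\end{proof}

So near $x\in\overline\cD\cap\cC$, the arrangement of mirrors is a
product. The elements of $I(x)$ are mutually orthogonal, and they are, up
to sign, all the exceptional classes orthogonal to $v$ and $x$. If $x$
lies on an isotropic mirror, then it lies on an isotropic facet of $\cD$,
and this facet is orthogonal to $I(x)$.

Since $\cD$ is convex, Proposition \ref{prop:cover} gives a continuous
family $\sigma_x\in\Stab^\dagger(X)$, $x\in\cD$, with
\[
Z_{\sigma_x}(a)=-\la v,a\ra+i\la x,a\ra .
\]
Objects of class $v$ are taken with phase $1$. We call
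$a^\perp\cap V$ a \emph{wall} if
\[
a\in\Lambda\setminus\Q v,\qquad a^2\ge-4,\qquad 0\le\la a,v\ra\le2v^2 .
\]
Mirrors are walls. The projections of these classes to $V$ lie in a
lattice and have square at least $-4-4v^2$. Hence the walls are locally
finite in $\cC$. Moreover, for a rational polyhedral cone
$\Pi\subset\cC^+$, only finitely many of them meet $\Pi\cap\cC$
\cite[Sect.~3]{MY}. A \emph{chamber} is a component of the complement of
the walls in $\cD$.

A stable factor of a strictly $\sigma_x$-semi-stable object of class $v$
defines a wall through $x$. So for $x$ in a chamber $c$, the space
$M_c:=M_{\sigma_x}(v,L)$ consists of stable objects and does not depend
on $x$.

\begin{prop}\label{prop:slice}
\begin{enumerate}
\item[(1)] For adjacent chambers $c,c'$, the spaces $M_c$ and $M_{c'}$
parametrize the same objects outside subsets of codimension at least $2$.
\item[(2)] For every rational $x\in\overline c$, the class $\theta(x)$ is
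semi-ample on $M_c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x$ be a very general point of the common facet, and set
$H=\Lambda\cap x^\perp$. An object of $M_c\setminus M_{c'}$ has
Harder--Narasimhan factors of classes $v_1,\dots,v_k\in H$, where $k\ge2$
and $0<\la v_i,v\ra<v^2$. By Proposition \ref{prop:NY} (2), the
codimension of the corresponding stratum is at least
$\frac12\sum_i\kappa(v_i)$, where
\[
\kappa(a):=\la a,v\ra+a^2-2\dim\cM_{\sigma_-}(a).
\]
Note that $H$ contains no class $u$ as in \eqref{eq:u}, since $x\in\cD$.

Assume that $a^2>0$, and set $t=\la a,v\ra$. Since $H$ is hyperbolic,
$a^2<t^2/v^2<t$. So $\kappa(a)=t-a^2\ge1$. If equality holds, then
$t\ge2$ and $(t-1)v^2<t^2$, which gives $t=v^2-1$. Then $v-a$ is
isotropic with $\la v-a,v\ra=1$, a contradiction. Hence $\kappa(a)\ge2$.

If $a=ms$ with $s$ exceptional, then
$\kappa(a)\ge m\la s,v\ra-m^2+2\lceil m^2/2\rceil\ge2$.

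Let $a=mu$ with $u$ primitive and isotropic. If $\ell(u)=1$, then
$\la u,v\ra\ge2$ and $\kappa(a)\ge2m-2\lfloor m/2\rfloor\ge2$. If
$\ell(u)=2$, then $\la u,v\ra\ge3$ and $\kappa(a)\ge m(\la u,v\ra-2)\ge1$.

Thus $\sum_i\kappa(v_i)\ge3$, unless $v=u_1+u_2$ with $\ell(u_i)=2$ and
$\la u_i,v\ra=3$. In that case $v^2=6$, contradicting
$\la u_1,v\ra\equiv v^2\bmod2$. So the codimension is at least $2$, and
the same holds on the other side.

(2) As in \cite{Nu} and \cite{Be}, we pull back to $\wX$. Let $x\in c$,
and let $b$ be the class of a stable factor of a
$\pi^*\sigma_x$-semi-stable object of class $\pi^*v$. Then $b^2\ge-2$.
The anti-invariant algebraic classes of $\wX$ form a negative definite
lattice, so $a:=\pi_*b$ satisfies $a^2\ge2b^2\ge-4$. Also
$0<\la a,v\ra\le2v^2$ and $\la a,x\ra=0$. Hence $a\in\Q v$, and the
central charge of $b$ stays real as $x$ varies. Therefore the set of
$\pi^*\sigma_x$-semi-stable objects of class $\pi^*v$ is independent of
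$x\in c$.

Choose a generic $\widetilde\sigma$ near one $\pi^*\sigma_x$, and set
$N=M_{\widetilde\sigma}(\pi^*v)$. It is a projective symplectic manifold
of K3$^{[n]}$-type. By the Positivity Lemma, $\theta_N(\pi^*x)$ is nef
for all $x\in\overline c$. A rational nef class on $N$ is semi-ample. If
its square is positive, this is the base point free theorem. If it is
isotropic, this follows from \cite[Thm.~1.5]{BM2} and \cite{Mat}. For
$E\in M_c$, the object $\pi^*E$ is stable because $E\not\cong E(K_X)$. So
we have a morphism $M_c\to N$, which pulls $\theta_N(\pi^*x)$ back to
$2\theta(x)$.
\end{proof}

The claims of Theorem \ref{thm:main} depend only on the birational class
of $M$. By Proposition \ref{prop:NY} (1), we may assume that $M$ is one
of the $M_c$, after changing $L$ if necessary. Birational minimal models
are isomorphic in codimension one. We identify the spaces $N^1$ of all of
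them with $V$ by $\theta$. By Proposition \ref{prop:slice} (1), this does
not depend on $c$. We can now state the description of the movable cone.

\begin{thm}\label{thm:cone}
$\Mov^e(M)$ is the convex cone generated by $\cS$ and the rational points
of $\overline\cD$.
\end{thm}

Let $\Gamma$ be the stabilizer of $v$ in $\Gamma_0$. It acts on $\cC$ as
an arithmetic group. So there is a rational polyhedral cone of dimension
$11$ whose $\Gamma$-translates cover $\cC^+$ \cite[Ch.~II]{AMRT}. The
walls cut it into finitely many cones of dimension $11$. A
$\Gamma$-translate of one of them which is contained in $\overline\cD$
will be called a \emph{tile}. Each tile lies in the closure of a chamber.
The tiles are locally finite in $\cC$ and cover $\overline\cD\cap\cC$.

\begin{lem}\label{lem:bir}
There is a subgroup $\Gamma'\subset\Gamma$ preserving $\cD$, whose action
on $V$ is induced by elements of $\Bir(M)$, and which has finitely many
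orbits on the set of tiles.
\end{lem}

\begin{proof}
If $\gamma\in\Gamma$ maps a tile to a tile, then $\gamma\cD=\cD$. So the
stabilizer $\Gamma_\cD$ has finitely many orbits on the tiles. Let
$\gamma\in\Gamma_\cD$ be induced by an autoequivalence $\Phi$ preserving
$\Sigma$. By Proposition \ref{prop:cover}, we may choose $\Phi$ so that
$\Phi(\sigma_x)=\sigma_{\gamma x}$ for one, hence for all, $x\in\cD$.
Then $\Phi$ gives isomorphisms
$M_{\sigma_x}(v)\cong M_{\sigma_{\gamma x}}(v)$ which send $\theta(y)$ to
$\theta(\gamma y)$. They preserve or exchange the two determinants. Hence
a subgroup of index at most $2$ in $\Gamma_\cD$ is induced by $\Bir(M)$.
\end{proof}

\subsection{Exceptional faces}\label{subsect:exc}

Let $x_0\in\overline\cD\cap\cC$ and $I=I(x_0)$. For $x\in\overline\cD$
near $x_0$ and small $t\ge0$, consider the central charge
\[
Z_{x,t}(a)=-\Big\la v-t\sum_{s\in I}s,\,a\Big\ra+i\la x,a\ra .
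\]
We have $Z_{x,t}(s)=-t+i\la x,s\ra$ for $s\in I$. So these charges lie in
$P_0^+$ if $t>0$ or $x\in\cD$, and the family $\sigma_x$ extends over
this convex set of parameters. We fix a small $\varepsilon<1/10$, and let
$\tau_x$ be the stability condition at $t=\varepsilon$. If $I$ is empty,
this just extends $\sigma_x$ to the boundary.

For a very general $x$, only the multiples of $v$ have real charge, so no
wall is crossed as $t$ varies. Passing to the limit, all objects of $M_c$
are $\tau_x$-semi-stable for $x\in\overline c$ near $x_0$. We set
$\tau=\tau_{x_0}$.

\begin{lem}\label{lem:S}
\begin{enumerate}
\item[(1)] The class $a$ of a $\tau$-stable object of phase $1$ satisfies
$\la a,v\ra>0$ or $a\in I$.
\item[(2)] For $s\in I$, there are exactly two $\tau$-semi-stable objects
of class $s$ and phase $1$. They are stable, and of the form $S$ and
$S(K_X)$.
\item[(3)] If $x_0\in\overline c$ and $E\in M_c$, then
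$\Hom(E,S)=\Hom(E,S(K_X))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $r=\la a,v\ra$. The projection of $a$ to the negative definite space
$V\cap x_0^\perp$ has square at least $-1-r^2/v^2$. If $r\ne0$, this gives
$|\la a,\sum s\ra|\le5|r|$. Then $-Z_\tau(a)$ has the sign of $r$, and
$|Z_\tau(a)|\ge1/2$. If $r=0$, then $a$ is exceptional, so $a\in I$. This
proves (1).

Semi-stable objects of class $s$ exist by Proposition \ref{prop:moduli}
(1) and the closedness of semi-stability. Since $|Z_\tau(s)|=\varepsilon$,
all their stable factors have classes in $I$, so they are stable. Two of
them satisfy $\chi(S,S')=1$, so $S'\cong S$ or $S'\cong S(K_X)$. These
two objects differ because the rank is odd. Finally, for $x\in c$ near
$x_0$, both are $\tau_x$-stable of phase less than $1$. This gives (3).
\end{proof}

We call these the \emph{small} objects. Since $\chi(S,S')$ is $0$ or $1$,
Serre duality shows that $\Ext^1$ vanishes between any two of them.

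\begin{lem}\label{lem:structure}
Assume that $x_0\in\overline c$, and that $x_0$ is very general in
$I^\perp\subset V$.
\begin{enumerate}
\item[(1)] Every $E\in M_c$ fits in an exact sequence of
$\tau$-semi-stable objects
\[
0\to\bigoplus_{s\in I}\big(S^{\oplus p_s}\oplus S(K_X)^{\oplus q_s}\big)
\to E\to E'\to0,
\]
where $E'$ is $\tau$-stable and not small.
\item[(2)] Set $n_s=p_s+q_s$. A general $E$ has $n_s=0$ for all $s$. The
set $Z_s:=\{n_s\ge2\}$ is closed of codimension at least $2$.
\item[(3)] The loci $D_S=\{\Hom(S,E)\ne0\}$ and $D_{S(K_X)}$ are the
supports of determinantal divisors of class $\theta(s)$, and
$D_S\cap D_{S(K_X)}\subset Z_s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\Lambda\cap x_0^\perp=\Z v\oplus\Z^I$. By Lemma \ref{lem:S}
(1), exactly one stable factor of $E$ is not small. Divide $E$ by the sum
of its small subobjects. The result $E'$ has no small subobject, since
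extensions of small objects split. It has no small quotient, by Lemma
\ref{lem:S} (3). So it is stable.

(2) We have $p_s=\dim\Hom(S,E)$ and $q_s=\dim\Hom(S(K_X),E)$, so $Z_s$ is
closed. Set $N=\sum n_s^2$. Then $v(E')=v-\sum n_ss$ has square $v^2-N$.
By \eqref{eq:dim},
\begin{equation}\label{eq:Eprime}
E'\text{ moves in a family of dimension at most }d-N+e,
\end{equation}
where $e\le1$, and $e=0$ unless $N=v^2$. The spaces $\Ext^1(E',S)$ and
$\Ext^1(E',S(K_X))$ have dimension $n_s$. Since $E$ has no small
quotient, it is determined by subspaces of dimensions $p_s$ and $q_s$ in
their duals. This choice contributes
$\sum2p_sq_s\le\sum\lfloor n_s^2/2\rfloor$ parameters. So the locus with
given $(p_s,q_s)$ has codimension at least
$\sum\lceil n_s^2/2\rceil-e$. Since $v^2\ne1,4$, we have $e=0$ for
$N=1,4$. Hence the codimension is positive if $N>0$, and at least $2$ if
some $n_s\ge2$.

(3) By Lemma \ref{lem:S} (3) and Serre duality, $\RHom(S,E)$ lies in
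degrees $0$ and $1$. Its Euler characteristic is $0$, and it vanishes for
general $E$. The determinant of the relative complex defines the divisor.
The last claim is clear.
\end{proof}

We also write $D_S$ for the determinantal divisor. Choose $m>0$ with
$mD_S\sim mD_{S(K_X)}$. This pencil defines a morphism
$f_s:M_c\setminus Z_s\to\PP^1$.

\begin{defn}
Let $\Pi$ be a tile and $I\subset\cS$ a possibly empty subset. Suppose
that $F:=\Pi\cap I^\perp$ meets $\cC$ and has dimension $11-|I|$. Then we
call
\[
Q=F+\sum_{s\in I}\R_{\ge0}\,s
\]
a \emph{cell}.
\end{defn}

A cell is a rational polyhedral cone of dimension $11$. By Lemma
\ref{lem:bir}, there are finitely many $\Gamma'$-orbits of cells. Every
$s\in\cS$ belongs to a cell.

\begin{prop}\label{prop:cell}
For every cell $Q$, there is a minimal model $Y_Q$ of $M$ on which all
rational points of $Q$ are semi-ample. For $s\in I$, the pencil $f_s$ is a
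morphism on $Y_Q$.
\end{prop}

\begin{proof}
Let $\Pi\subset\overline c$, and let $x_0$ be a very general point in the
relative interior of $F$. By Proposition \ref{prop:slice} (2), a rational
point in the relative interior of $F$ defines a morphism $g:M_c\to Y$
with connected fibers onto a normal projective variety. It contracts
exactly the curves with $\theta(x_0)\cdot C=0$. Every rational point of
$F$ is the pull-back of a semi-ample class on $Y$.

Let $C$ be a contracted curve. By Lemma \ref{lem:pos} (1), its general
points have the same factor $E'$. By semi-continuity, $\Hom(E,E')\ne0$
for every $E\in C$. Hence $E'$ and the numbers $n_s$ are constant on the
fibers of $g$. If all $n_s\le1$, then only finitely many $E$ have a given
factor $E'$. So $g$ is birational, and it is an isomorphism outside
$\bigcup_sZ_s$.

The map $f_s$ is constant on every fiber of $g$ outside $Z_s$. Indeed, if
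$n_s=0$, then the fiber maps to $\PP^1\setminus\{0,\infty\}$. If $n_s=1$,
then it maps to $\{0,\infty\}$. So $f_s$ descends to $Y\setminus g(Z_s)$.

Let $Y_Q$ be the normalization of the graph of
$(f_s)_{s\in I}:Y\dashrightarrow(\PP^1)^I$, with its projection
$h:Y_Q\to Y$. Consider the locus in $Y$ where exactly $j\ge1$ of the
numbers $n_s$ are at least $2$. By \eqref{eq:Eprime} and Lemma
\ref{lem:pos} (2), it has codimension at least $4j-1$. The fibers of $h$
over it have dimension at most $j$. So its inverse image has codimension
at least $3j-1\ge2$. Together with Lemma \ref{lem:structure} (2), this
shows that $M_c\dashrightarrow Y_Q$ is an isomorphism in codimension one.

The rational points of $F$ and the classes $s\in I$ are $\Q$-Cartier and
semi-ample on $Y_Q$. They span $v^\perp\otimes\Q$, so $Y_Q$ is
$\Q$-factorial. Its canonical class is torsion. Hence it has the same
discrepancies as $M_c$, and it is terminal.
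\end{proof}

For later use, we record the case $I=\{s\}$ of this estimate. By
\eqref{eq:Eprime} and Lemma \ref{lem:pos} (2),
\begin{equation}\label{eq:four}
\dim\varphi(Z_s)\le d-4
\end{equation}
for every morphism $\varphi$ which contracts the curves with
$\theta(x_0)\cdot C=0$.

\subsection{The boundary of the movable cone}

Let $\cK\subset V$ be the interior of the movable cone of $M$. A class in
$\cK$ is the sum of an ample class and a movable class. So it is big, and
it has positive degree on a general member of any family of curves
covering a divisor.

\begin{lem}\label{lem:iso}
An isotropic mirror which contains a facet of $\cD$ does not meet $\cK$.
\end{lem}

\begin{proof}
Let $x_0$ be very general in the facet. By Proposition \ref{prop:NY} (3),
some $M_c$ contains a divisor covered by curves with
$\theta(x_0)\cdot C=0$. The rational linear form
$y\mapsto\theta(y)\cdot C$ then vanishes on the whole mirror.
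\end{proof}

\begin{lem}\label{lem:ten}
For a cell with $|I|=10$, the cone $\sum_{s\in I}\R_{\ge0}s$ does not
meet $\cK$.
\end{lem}

\begin{proof}
The orthogonal complement of $I$ in $\Lambda$ is the standard lattice
$\Z^2$, and $v$ is primitive in it. So $v^2=5$ or $v^2\ge10$. On $Y_Q$,
the classes in question are pulled back from $(\PP^1)^{10}$. If
$v^2\ge10$, then $d\ge11$, so they are not big. The case $v^2=5$ is
Proposition \ref{prop:five}.
\end{proof}

\begin{lem}\label{lem:nine}
Consider a cell with $|I|=9$ such that $F$ contains a primitive isotropic
class $P$. Then no class in $\R_{\ge0}P+\sum_{s\in I}\R_{\ge0}s$ is big.
\end{lem}

\begin{proof}
(Step 1) The lattice $P^\perp/\Z P$ formed in $\Lambda$ is an orthogonal
sum $\Z w\oplus\Z^I$ with $w^2=1$, and $v\equiv kw$ for some $k>0$. Since
$v^2=k^2$, we have $k\ge3$. If $\la u,P\ra=0$, then $k$ divides
$\la u,v\ra$. So no isotropic mirror contains $P$. The mirrors containing
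$P$ are $(s+mP)^\perp$, where $s\in I$ and $m\in\Z$.

If $a\in V$ is orthogonal to $x\in\cC$, then
$a^2\le-\la a,P\ra^2x^2/\la x,P\ra^2$. Hence every wall which meets the
convex set
\[
\cB=\{x\in\cC\mid x^2>(4+4v^2)\la x,P\ra^2\}
\]
contains $P$. Since $P\in\overline\cD$, the set $\cD\cap\cB$ is non-empty.
It is therefore defined in $\cB$ by $0<\la x,s\ra<\la x,P\ra$, $s\in I$.
In particular $P-s\in\cS$, and $P-s$ is effective. So it is enough to
show that $P$ is not big.

(Step 2) Assume that $P$ is big. Fix $s\in I$, and set $s'=P-s$. A
general segment in $\cB$ from the facet $s^\perp$ to the facet
$s'^\perp$ passes through chambers $c_0,\dots,c_r$. Their closures contain
$P$. So $P$ is semi-ample on each $M_{c_i}$, and we get birational
morphisms $\varphi_i:M_{c_i}\to\overline Y$ to the Proj of its section
ring. If $x\in\overline{c_i}\cap\cB$, then
$x-\delta P\in\overline{c_i}$ for small $\delta>0$. Hence $\varphi_i$
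contracts every curve with $\theta(x)\cdot C=0$.

Let $x\in\cB$ be very general in the wall between $c_i$ and $c_{i+1}$.
Let $a$ be the class of a stable factor of a strictly
$\sigma_x$-semi-stable object of class $v$. Then $\la a,P\ra=0$, and
$a\equiv jw+\eta$ with $0<j<k$ and $\eta\in\Z^I$. We have $\eta\ne0$,
since otherwise $ka-jv$ would be a non-zero multiple of $P$ orthogonal to
$x$. Thus
\[
\la a,v\ra-a^2=j(k-j)-\eta^2\ge3 .
\]
If equality holds, then $\eta\in\pm I$, so $a$ is primitive with
$\ell(a)=1$. By \eqref{eq:dim}, we get
$\dim M^\st_{\sigma_x}(a)\le\la a,v\ra-2$ in all cases. There are at least
two factors. So by Lemma \ref{lem:pos} (2), the strictly semi-stable loci
of $M_{c_i}$ and $M_{c_{i+1}}$ have images of dimension at most $v^2-4$
in $\overline Y$. By \eqref{eq:four}, the images $\varphi_0(Z_s)$ and
$\varphi_r(Z_{s'})$ have dimension at most $d-4$.

(Step 3) A general intersection of $d-3$ very ample divisors on
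$\overline Y$ misses all these images. So its inverse images in the
$M_{c_i}$ are one and the same projective threefold $T$, and $T$ misses
$Z_s$ and $Z_{s'}$. By Lemma \ref{lem:structure} (3), each of
$\theta(s)|_T$ and $\theta(s')|_T$ is represented by two disjoint
divisors. So both have square zero, and
\[
\theta(P)^3\cdot T=(\theta(s)+\theta(s'))^3\cdot T=0 .
\]
This contradicts $\theta(P)^d>0$.
\end{proof}

\begin{prop}\label{prop:covering}
The cells cover $\cK$.
\end{prop}

\begin{proof}
Let $U$ be their union. By Proposition \ref{prop:cell}, the cells lie in
$\cK^+$. By Lemma \ref{lem:bir} and Proposition \ref{prop:Lo} (1), the
set $U\cap\cK$ is closed in $\cK$. Assume that $U\not\supset\cK$. Join an
interior point of $U$ to a point of $\cK\setminus U$ by a segment in
$\cK$ which meets no rational subspace of codimension $2$. The segment
contains a point $y\in U$ which is not interior to $U$. Take a cell
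containing $y$, and write
\[
y=x+\sum_{s\in J}t_ss,\qquad x\in F,\quad J\subset I,\quad t_s>0 .
\]

Assume first that $x\in\cC$. If $x$ lies on an isotropic mirror, then it
lies on an isotropic facet orthogonal to $J$. The mirror of this facet
contains $y$, contradicting Lemma \ref{lem:iso}. So near $x$, the cone
$\overline\cD$ is defined by $\la\,\cdot\,,s\ra\ge0$, $s\in I(x)$. For
$y'$ near $y$, set
\[
t'_s=\max(0,-\la y',s\ra),\qquad x'=y'-\sum_{s\in I(x)}t'_ss,\qquad
J'=\{s\mid t'_s>0\}.
\]
Then $x'$ is near $x$ and lies in the face $\overline\cD\cap J'^\perp$,
which has dimension $11-|J'|$. By local finiteness, $x'$ lies in a tile
which meets this face in full dimension. Hence $y'\in U$. So $y$ is
interior to $U$, a contradiction.

Therefore $x=0$, or $x$ spans a rational isotropic ray. By the choice of
the segment, $x$ and $J$ span a space of dimension at least $10$. So
either $x=0$ and $|J|=10$, or $x\ne0$ and $|J|=9$. In both cases $J=I$.
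This contradicts Lemma \ref{lem:ten} or Lemma \ref{lem:nine}.
\end{proof}

\subsection{End of the proof}

Let $\Pi$ be the cone generated by representatives of the
$\Gamma'$-orbits of cells. It is rational polyhedral and consists of
effective classes. By Propositions \ref{prop:covering} and \ref{prop:Lo}
(2), we have $\Gamma'\Pi=\cK^+$, and the image $G$ of $\Bir(M)$ in
$GL(V)$ has a rational polyhedral fundamental domain on $\cK^+$. Hence
$\cK^+\subset\Mov^e(M)$, and $\cK^+$ is the cone described in Theorem
\ref{thm:cone}.

We prove the opposite inclusion. Take an integral linear form $\lambda$
with trivial stabilizer in $G$ which is positive on all non-zero
pseudo-effective classes. The set
\[
\{y\in\overline\cK\mid\lambda(gy)\ge\lambda(y)\text{ for all }g\in G\}
\]
is closed and convex. It meets $\cK$, because $\lambda$ attains its
minimum on the orbit of a rational point. So it is the closure of its
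intersection with $\cK$, and it equals $\Pi_\lambda$. Now let
$D=\sum d_iD_i$ be an effective $\R$-divisor with class in
$\overline\cK$, where the $D_i$ are prime and $d_i>0$. The numbers
$\lambda(gD)$ lie in $\sum d_i\Z_{>0}$, so they attain their minimum.
Hence $gD\in\Pi_\lambda$ for some $g$, and $D\in\cK^+$. This proves
Theorem \ref{thm:cone} and Theorem \ref{thm:main} (1).

Consider all $\Bir(M)$-translates of cells. The interior of each of them
consists of ample classes on one minimal model. Let $Y$ be a minimal
model, with a fixed birational map to $M$. Then $\Amp(Y)\subset\cK$ is
covered by the translates whose interiors meet it. For each of these, the
corresponding model is $Y$, because two models with a common ample class
coincide. There are finitely many orbits of translates, so (3) follows.

An element of $\Bir(M)$ which maps one translate belonging to $Y$ to
another one is an automorphism of $Y$. So there is a rational polyhedral
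cone $\Pi_Y$, generated by semi-ample classes on $Y$, such that
$\Aut(Y)\Pi_Y\supset\Amp(Y)$. By Proposition \ref{prop:Lo} (2), we have
$\Aut(Y)\Pi_Y=\Amp(Y)^+$, and there is a rational polyhedral fundamental
domain. In particular, rational nef classes are semi-ample. The argument
with $\lambda$ above shows that $\Amp(Y)^+=\Nef^e(Y)$. This proves (2).
\qed

\section{A singular minimal model}

We prove Theorem \ref{thm:main} (4). By Wall's theorem \cite{Wa},
$O(\Lambda)$ acts transitively on the primitive classes with $\ell=1$ and
given square. Let $\mathrm I_{p,q}$ denote the odd unimodular lattice of
signature $(p,q)$. Write $\Lambda=H_0\oplus\mathrm I_{1,9}$, where $H_0$
is the hyperbolic plane if $v^2$ is even and $\mathrm I_{1,1}$ if $v^2$
is odd. Then we may assume that $v\in H_0$. So $v^\perp$ contains an
exceptional class, and we can choose $\cD$ with $\cS\ne\emptyset$.

Take a cell $Q$ with $I=\{s\}$. We use the notation
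\[
M_c\xrightarrow{\ g\ }Y\xleftarrow{\ h\ }Y_Q
\]
from the proof of Proposition \ref{prop:cell}. The morphism $g$ should be
compared with the small contractions in the classification of \cite{NY}.

\begin{lem}
$h$ is not an isomorphism.
\end{lem}

\begin{proof}
Set $a=v-2s$ and $L'=L-\det S-\det S(K_X)$. The class $a$ is primitive,
$\ell(a)=1$, and $a^2=v^2-4$ is $-1$ or positive. Take a generic $\sigma$
near $\tau$ for which $s$ has smaller phase than $a$. Then
$M_\sigma(a,L')$ is non-empty of dimension $v^2-3$. Its objects have the
structure of Lemma \ref{lem:structure} (1), where now
$\dim\Ext^1(E',S)=n+2$ with $n=p+q$. Those with $n\ge1$ form families of
dimension at most
\[
v^2-(n+2)^2+2+p(n+2-p)+q(n+2-q)\le v^2-2-2n-\tfrac{n^2}2<v^2-3 .
\]
So there is a $\tau$-stable object $A$ of class $a$ and determinant $L'$.

The extensions of $A$ by $S\oplus S(K_X)$ with both components non-zero
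form a family $\PP^1\times\PP^1$ of pairwise non-isomorphic objects. They
have no small quotient. Hence they belong to $M_c$, since a destabilizing
quotient would have class a multiple of $s$. They are $S$-equivalent, so
$g$ is a non-trivial small contraction. Thus $Y$ is not $\Q$-factorial,
whereas $Y_Q$ is.
\end{proof}

Assume that $Y_Q$ is smooth. Its canonical class is torsion, so
$R^1h_*\cO_{Y_Q}=0$. The fibers of $h$ have dimension at most $1$. Hence
$h$ contracts a rational curve. At this curve, the scheme
$\Hom(\PP^1,Y_Q)$ has dimension at least $d$. All nearby curves are also
contracted by $h$, and each fiber contains finitely many curves. By
\eqref{eq:four}, the dimension is therefore at most $3+(d-4)$, a
contradiction. So $Y_Q$ is singular. Since $M_\sigma(v,L')$ is smooth for
all generic $\sigma$, this proves (4). \qed

\section{Appendix}

We complete the proof of Lemma \ref{lem:ten}. Here $d=6$.

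\begin{prop}\label{prop:five}
Assume that $v^2=5$, and let $Q$ be a cell with $|I|=10$. Then $Y_Q$
contains a divisor covered by curves on which all $f_s$, $s\in I$, are
constant. In particular, $\sum_{s\in I}\R_{\ge0}s$ does not meet $\cK$.
\end{prop}

\begin{proof}
(Step 1) We find an isotropic facet of $\cD$. Identify the orthogonal
complement of $I$ in $\Lambda$ with $\Z^2$ so that $v=(2,1)$. Then $F$ is
spanned by $z=\pm(1,-2)$. Fix $s_0\in I$, and set
\[
J=I\setminus\{s_0\},\qquad x_0=z-2s_0,\qquad
u=e_2-\tfrac12\la e_2,z\ra s_0,\qquad e_2=(0,1).
\]
Then $x_0^2=1$, $u^2=0$, $\la u,v\ra=1$ and $\la u,x_0\ra=0$.

Suppose that a mirror other than the $s^\perp$, $s\in J$, contains
$z-ts_0$ with $t>0$. By Lemma \ref{lem:orth}, it has a normal vector
$\alpha z-\beta s_0$ with $\alpha,\beta\in\Z$ and $\alpha\ne0$, of square
$-1$ or $-5$. In the isotropic case this vector is $v-5u'$. We have
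$t=5\alpha/\beta$. If the square is $-1$, then
$t^2=25\alpha^2/(5\alpha^2+1)>4$. If it is $-5$, then $5$ divides
$\alpha^2+1$, and $t^2=5\alpha^2/(\alpha^2+1)\ge4$. Hence the segment
from $z$ to $x_0$ lies in $\overline\cD$. Moreover $I(x_0)=J$, and
$u^\perp$ is a facet of $\cD$ through $x_0$.

We use the family $\tau_x$ and the objects $S$, $s\in J$, attached to
$x_0$. Let $x$ be very general in the facet $u^\perp$ and near $x_0$. Let
$c$ be the adjacent chamber, and let $D\subset M_c$ be the divisor of
Proposition \ref{prop:NY} (3) for $\tau_x$.

(Step 2) A stable factor of a general $E\in D$ has class
$\alpha v+\beta u$, where $r=5\alpha+\beta$ satisfies $0<r<5$ and
$\alpha(2r-5\alpha)\ge-1$. So $\alpha=0$ or $1$. Thus $E$ has one factor
$B$ of class $v-mu$ with $1\le m\le3$, and the classes of the other
factors $A_i$ are multiples of $u$. The object $B$ moves in dimension at
most $6-2m$. A factor with $A_i\not\cong A_i(K_X)$ moves in dimension at
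most $1$.

Suppose that $m=1$, or that $m=2$ and there are two factors $A_1,A_2$ with
$A_2\not\cong A_1,A_1(K_X)$. Then there are no extensions between
different $A_i$, and $\Ext^1$ between $A_i$ and $B$ has dimension $1$ in
each direction. By stability in $c$, the $A_i$ are either all subobjects
or all quotients of $E$. So the $S$-equivalence class of $E$ in $M_c$ is
finite. This contradicts the choice of $D$.

In the remaining cases, the collection of those factors $G$ with
$G\not\cong G(K_X)$ moves in dimension at most $3$. Since $\dim D=5$, a
general point of $D$ lies on a surface $W\subset D$ along which this
collection is generically constant.

(Step 3) We show that $f_s$ is constant on $W$ for $s\in J$. Apply Lemma
\ref{lem:structure} to a very general point of the segment near $x_0$.
It shows that $D_S$ and $D_{S(K_X)}$ are divisors of class $\theta(s)$
with no common component. On $Y_Q$, both are pulled back from the Stein
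factorization of $f_s$. So we may use their pencil in place of $f_s$. If
$D$ is a component of one of them, we are done.

Otherwise a general $E\in D$ satisfies
$\RHom(S,E)=\RHom(S(K_X),E)=0$. The object $S$ is $\tau_x$-stable with
phase in $(0,1)$. So for each factor $G$, the complex $\RHom(S,G)$ lies
in degrees $0$ and $1$, and its Euler characteristic is $0$. By induction
along a Jordan--H\"older filtration, it vanishes. The same holds for
$S(K_X)$.

Let $C\to W$ be a smooth complete curve with general image. After a
finite base change, the generic fiber of the universal family has a
filtration whose factors are constant or satisfy $G\cong G(K_X)$. Let $R$
be the local ring of a closed point of $C$. Consider the objects
$\mathcal G\in\mathbf D^b(X_R)$ whose generic fiber is right orthogonal
to $S$ and $S(K_X)$. For these we set
\[
o(\mathcal G)=\chi_R\RHom(S,\mathcal G)-\chi_R\RHom(S(K_X),\mathcal G),
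\]
where $\chi_R$ is the alternating sum of lengths. Since
$v(S)=v(S(K_X))$, the function $o$ vanishes on objects supported on the
closed fiber. So it depends only on the generic fiber, and it is additive
on triangles of generic fibers. It vanishes on constant objects and
changes sign under $\otimes K_X$. Hence it vanishes on the universal
family. This means that $D_S$ and $D_{S(K_X)}$ pull back to the same
divisor on $C$. So their pencil has no zeros or poles on $C$, and it is
constant there.

Finally, the strict transform of $W$ in $Y_Q$ is covered by curves on
which $f_{s_0}$ is constant. These curves cover the strict transform of
$D$, and every $s\in I$ has degree $0$ on them.
\end{proof}

\end{document}
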